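# The Varchenko determinant beyond oriented matroids, and Lam's determinant conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hochstättler and Welker proved that the Varchenko determinant of an oriented matroid is a product of binomials. Hochstättler, Keip and Knauer extended this to complexes of oriented matroids (COMs). We go further in two directions. First, for an arbitrary set of sign vectors we give necessary and sufficient conditions for such a factorization, and a universal formula for the exponents. We also prove the factorization for a combinatorially defined class that strictly contains COMs. Second, we extend the Hochstättler–Welker formula to a family of principal minors indexed by pairs of order ideals of flats. This proves Lam's determinant conjecture for all affine oriented matroids, and hence the $q$-intersection matrix conjecture of Eberhardt and Mautner. Both had been proved for realizable oriented matroids and were open in general.

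## 1. Introduction

Let $E$ be a finite set and $Q_E=\{+,-\}^E$. Take variables $u_e$ for $e\in E$, and put $x_e=u_e^2$ and $x_A=\prod_{e\in A}x_e$. For $T\subseteq Q_E$, the *Varchenko matrix* and its determinant are
$$V_T=\Big(\prod_{e:\,P_e\ne R_e}u_e\Big)_{P,R\in T},\qquad D_T=\det V_T,$$
with $D_\emptyset=1$. Along a cycle of a permutation of $T$, each coordinate changes equally often in the two directions. So $D_T\in\mathbb Z[x]$, and $D_T(0)=1$. For the same reason, the *signed* Varchenko determinant of [AM, Ra, HKK] is $D_T$ evaluated at $x_e=x_e^+x_e^-$, so our formulas cover it too.

Call $T$ **binomial** if $D_T$ is a product of factors $1-x_A$ with $\emptyset\neq A\subseteq E$.

### 1.1 Previous results

Varchenko [Va] proved that the set of chambers of a real hyperplane arrangement is binomial. Hochstättler and Welker [HW] proved this for the topes of an oriented matroid. If the underlying matroid $M$ is loopless, their formula is
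$$D_T=D(M):=\prod_{F\ne\emptyset\text{ flat}}(1-x_F)^{\beta(M|F)\,t(M/F)}.\tag{1}$$
Here $\beta$ is Crapo's beta invariant and $t$ is the number of topes. For the empty matroid, $t=D=1$. Signed versions are due to Aguiar and Mahajan [AM] and Randriamaro [Ra].

The most general previous theorem is that of Hochstättler, Keip and Knauer [HKK]: *the tope set of a COM is binomial*. They asked whether there are further classes of binomial partial cubes (isometric subgraphs of $Q_E$). Hochstättler, Keip and Yazici [HKY] found examples with $|E|=4,5$ by computer. They asked for a characterization, and for the structural meaning of the sets $A$ that occur.

Lam [La, Conjecture 8.10] conjectured a product formula for the minor of the inverse Varchenko matrix on the bounded topes of an affine oriented matroid. Eberhardt and Mautner [EM2] proved it for realizable oriented matroids, using determinants of hypergeometric period matrices. They deduced the realizable case of their own conjecture from [EM1], and left the general case of both open [EM2, §1.4].

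### 1.2 New results for arbitrary sets of sign vectors

Given $e\in E$, define four *minors* of $T$, all contained in $Q_{E-e}$:
$$T^\pm=\{P:(P,\pm)\in T\},\qquad T^\cup=T^+\cup T^-,\qquad T^\cap=T^+\cap T^-.$$
For $\emptyset\ne A\subseteq E$, the *fibres of $T$ on $A$* are the sets
$$T_Y=\{P\in Q_A:(P,Y)\in T\},\qquad Y\in Q_{E\setminus A}.$$

Fix a linear order on $E$, and give its subsets the induced order. If $|E|=1$, put $\beta(T)=1$ when $T=Q_E$, and $\beta(T)=0$ otherwise. If $|E|\ge2$, take $e=\max E$ and put
$$\beta(T)=\beta(T^\cup)+\beta(T^\cap)-\beta(T^+)-\beta(T^-).\tag{2}$$
For the topes of an oriented matroid this is Crapo's invariant (Section 4).

**Theorem 1.** *For any $T\subseteq Q_E$ the following are equivalent.*

- (a) *$T$ is binomial.*
- (b) *All fibres have $\beta(T_Y)\ge0$, and*
$$D_T=\prod_{\emptyset\ne A\subseteq E}\ \prod_{Y\in Q_{E\setminus A}}(1-x_A)^{\beta(T_Y)}.\tag{3}$$
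- (c) *For every $e\in E$, the polynomial $D_{T^+}D_{T^-}$ divides $D_T$.*
- (d) *$V_T$ is invertible for all complex weights with $|u_e|<1$.*

*If $T$ is binomial, then so are its minors and its complement $Q_E\setminus T$.*

This gives an algebraic answer to the first question of [HKY] and a combinatorial answer to the second.

Call $T$ **nested** if every fibre with $\beta(T_Y)\ne0$ is comparable under inclusion with all fibres on the same set $A$.

**Theorem 2.** *Every nested set is binomial, and so satisfies (3). Tope sets of COMs are nested, and complements of nested sets are nested.*

Theorem 2 contains the theorems of [HW] and [HKK], and its proof uses no topology. Infinitely many minimal non-COM partial cubes are nested (Section 6), so it also answers the question of [HKK].

### 1.3 New results for oriented matroids

Let $\mathcal L$ be the covector set of a loopless oriented matroid, with topes $T$ and matroid $M$. Fix $g\in E$, and let $\mathcal Z$ be the set of flats containing $g$, ordered by inclusion.

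For a tope $P$ there is a largest covector $X\le P$ with $X_g=0$, namely the composition of all such covectors. Let $F(P)\in\mathcal Z$ be its zero set. The tope $P$ is *bounded* if $F(P)=E$. For down-closed families $\mathcal I,\mathcal J\subseteq\mathcal Z$, put
$$T(\mathcal I,\mathcal J)=\{P\in T:P_g=+,\ F(P)\in\mathcal I\}\cup\{P\in T:P_g=-,\ F(P)\in\mathcal J\}.$$
With $A$ running over flats and $w_A=\beta(M|A)\beta(M/A)$, define
$$\Gamma(M)=\frac{\prod_{g\notin A\neq\emptyset}(1-x_A)^{w_A}}{\prod_{g\in A\ne E}(1-x_{E\setminus A})^{w_A}}.$$
For $F\in\mathcal Z$, define $\Gamma(M|F)$ in the same way on the ground set $F$, and put
$$\Delta_F=\Gamma(M|F)^{t(M/F)}\,D(M/F)^{\beta(M|F)}.$$

**Theorem 3.** *For all down-closed $\mathcal I,\mathcal J\subseteq\mathcal Z$,*
$$D_{T(\mathcal I,\mathcal J)}=\prod_{F\in\mathcal I}\Delta_F\ \prod_{F\in\mathcal J}\Delta_F\prod_{F\in\mathcal I\cap\mathcal J}(1-x_F)^{\beta(M|F)\,t(M/F)}.$$

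The case $\mathcal I=\mathcal J=\mathcal Z$ is (1). In general $T(\mathcal I,\mathcal J)$ is not the tope set of a COM (Section 6).

**Corollary 4 (Lam's conjecture).** *Let $V$ be the Varchenko matrix of the topes with $P_g=+$, and let $B$ be the set of bounded topes among them. Then, for every affine oriented matroid $(\mathcal L,g)$,*
$$\det\big((V^{-1})_{B,B}\big)=\frac{\prod_{g\in A\ne E}(1-x_{E\setminus A})^{w_A}}{\prod_{g\notin A\neq\emptyset}(1-x_A)^{w_A}}.$$

This is the conjecture as stated in [EM2, §1.2]. Lam's own normalization of the matrix differs by a global sign.

For affine oriented matroids of rank $r+1$ with normal crossings, Eberhardt and Mautner prove that their $q$-intersection matrix is $S_q=(1-q^2)^r(V^{-1})_{B,B}|_{u_e=q}$. They show that this reduces their conjecture to Lam's formula [EM2, §1.3]. Their reduction and Corollary 4 give the following.

**Corollary 5 (Eberhardt–Mautner conjecture).** *For every affine oriented matroid with normal crossings in the sense of* [EM2],
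$$\det S_q=\prod_K\left(\frac{1-q^{2|E_0\setminus K|}}{1-q^2}\right)^{\beta(M_0/K)\,\mu^+((M_0|K)^*)}.$$
*Here $E_0=E-g$, $M_0=M/g$, the product is over cyclic flats $K\ne E_0$ of $M_0$, and $\mu^+$ is the unsigned Möbius number.*

**Credit for ideas.** Sorting topes by $F(P)$ comes from Denham and Hanlon [DH] and from [HW]. The eigenspace decomposition in Section 5 resembles that of Kook, Reiner and Stanton for matroid Laplacians [KRS]. Turturean [Tu] recently used the determinants $D_T$ of arbitrary sets for a different purpose.

## 2. Gram matrices

For $u_e\in(-1,1)$, let $H_e$ be a Euclidean plane with unit vectors $v_+,v_-$ of inner product $u_e$. Put
$$H_E=\bigotimes_{e\in E}H_e,\qquad v_P=\bigotimes_{e\in E}v_{P_e},\qquad W_T=\operatorname{span}\{v_P:P\in T\}.$$
The $v_P$ form a basis of $H_E$, and $V_T$ is the Gram matrix of $(v_P)_{P\in T}$. So $V_T$ is positive definite.

We will use Jacobi's identity $\det((V^{-1})_{B,B})=\det V_{B^c,B^c}/\det V$.

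**Lemma 6.** *Let $e\in E$ and $n=|E|$.*

(i) *Fix $u_f\in(-1,1)$ for $f\neq e$. Let $\Pi_\pm$ be the orthogonal projections of $H_{E-e}$ onto $W_{T^\pm}$, and let $L$ be the restriction of $\Pi_+\Pi_-$ to $W_{T^+}$. Then $L$ is self-adjoint with eigenvalues in $[0,1]$, and*
$$D_T=D_{T^+}D_{T^-}\det(1-x_eL).$$
*In particular, $D_T|_{x_e=0}=D_{T^+}D_{T^-}$.*

(ii) *$D_T/(1-x_e)^{|T^\cap|}$ is a polynomial whose value at $x_e=1$ is $D_{T^\cup}D_{T^\cap}$.*

(iii) *$D_{Q_E\setminus T}=D_T\prod_{f\in E}(1-x_f)^{2^{n-1}-|T|}$.*

*Proof.* (i) Let $C=(\langle v_P,v_R\rangle)_{P\in T^+,R\in T^-}$. Then
$$V_T=\begin{pmatrix}V_{T^+}&u_eC\\u_eC^{\mathsf T}&V_{T^-}\end{pmatrix}.$$
The matrix of $L$ in the basis $(v_P)$ is $V_{T^+}^{-1}CV_{T^-}^{-1}C^{\mathsf T}$, so a Schur complement gives the formula. The operator $L$ is a restriction of $\Pi_+\Pi_-\Pi_+$, which is a positive semidefinite contraction.

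(ii) In $H_e$, fix orthonormal vectors $v_+,w$ and write $v_-=u_ev_++\sqrt{1-x_e}\,w$. For each $P\in T^\cap$, replace $v_P\otimes v_-$ by $v_P\otimes w$. This divides the Gram determinant by $(1-x_e)^{|T^\cap|}$. As $u_e\to1$, the new Gram matrix tends to $V_{T^\cup}\oplus V_{T^\cap}$. This holds on an open set of values of the other variables, which proves the claim.

(iii) The matrix $V_{Q_E}$ is a Kronecker product of $2\times2$ matrices. Its determinant is $\prod_f(1-x_f)^{2^{n-1}}$, and its inverse is $V_{Q_E}(-u)/\prod_f(1-x_f)$. Apply Jacobi's identity. ∎

The polynomials $1-x_A$ are irreducible and pairwise non-associate. So a divisor of a product of them, if it has constant term $1$, is again such a product.

## 3. Proof of Theorem 1

The main step is the following rigidity statement.

**Lemma 7.** *Let $G\in\mathbb Z[x]$ be a nonconstant divisor of $D_T$, and let $A$ index the variables occurring in $G$. If $G|_{x_f=0}=1$ for every $f\in A$, then $G$ is a power of $1-x_A$.*

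*Proof.* Take distinct $e,f\in A$, and fix all other weights in $(0,1)$. In the notation of Lemma 6(i) and its proof, let $\sigma_1(u_f)\ge\sigma_2(u_f)\ge\cdots$ be the singular values of
$$V_{T^+}^{-1/2}\,C\,V_{T^-}^{-1/2}.$$
This matrix is a smooth function of $u_f\in(-1,1)$. By Weyl's inequality for singular values, there is a constant $c$ such that $|\sigma_i(u_f)-\sigma_i(0)|\le c|u_f|$ for small $u_f$.

The nonzero $\sigma_i^2$ are the nonzero eigenvalues of $L$. Since $G$ divides $D_T$ and $G|_{x_e=0}=1$, we have
$$G=\prod_{i\in J}\big(1-x_e\,\sigma_i(u_f)^2\big)$$
for some index set $J$, which may depend on $u_f$.

Since $G|_{x_f=0}=1$, the coefficient of $x_e$ shows that $\sum_{i\in J}\sigma_i(u_f)^2\to0$ as $u_f\to0$. So for small $u_f$, every $i\in J$ has $\sigma_i(0)=0$, and hence $\sigma_i(u_f)^2\le c^2x_f$. The coefficient of $x_e^k$ in $G$ is therefore $O(x_f^k)$. This holds for all choices of the other weights, so that coefficient is divisible by $x_f^k$.

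Thus every monomial $x^\alpha$ of $G$ has $\alpha_f\ge\alpha_e$. As $e$ and $f$ were arbitrary, $G=p(x_A)$ with $p\in\mathbb Z[y]$ and $p(0)=1$. This conclusion is trivial if $|A|=1$.

Write $p=\prod_j(1-\mu_jy)$ with $\mu_j\ne0$, and take $e\in A$. By Lemma 6(i), $\mu_jx_{A-e}\in[0,1]$ whenever the weights lie in $(0,1)$. So $0<\mu_j\le1$. Since $\prod_j\mu_j$ is an integer, every $\mu_j$ equals $1$. ∎

**(a)⇒(c).** Setting $x_e=0$ deletes some of the binomial factors and yields $D_{T^+}D_{T^-}$.

**(c)⇒(a).** Let $G$ be an irreducible factor of $D_T$ in $\mathbb Z[x]$, normalized by $G(0)=1$. If $x_f$ occurs in $G$, then $G$ does not divide $D_T|_{x_f=0}$. So $G$ divides the polynomial $D_T/(D_T|_{x_f=0})$, which equals $1$ at $x_f=0$. Hence $G|_{x_f=0}=1$, and Lemma 7 applies.

**Closure, and (a)⇔(b).** Clearly (b) implies (a). Conversely, let $D_T=\prod_A(1-x_A)^{m_A(T)}$. By Lemma 6, the four minors and the complement are binomial. By iteration, so are all fibres.

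Compare exponents in parts (i) and (ii) of that lemma. For $\emptyset\ne A\subseteq E-e$ we get
$$m_A(T)=m_A(T^+)+m_A(T^-),$$
$$m_A(T)+m_{A\cup e}(T)=m_A(T^\cup)+m_A(T^\cap).$$
Taking $A=E-e$ shows that $m_E(T)$ satisfies recursion (2). It has the same initial values as $\beta$, so $m_E(T)=\beta(T)$. Iterating the first equation gives
$$m_A(T)=\sum_Ym_A(T_Y)=\sum_Y\beta(T_Y),$$
with nonnegative summands. This is (b).

**(a)⇔(d).** Clearly (a) implies (d). Assume (d). For $\zeta$ on the unit torus, the polynomial $y\mapsto D_T(y\zeta)$ has constant term $1$ and no zero with $|y|<1$. By Jensen's formula, averaged over $\zeta$, the mean of $\log|D_T|$ on the torus is $0$.

Boyd [Bo] proved that an integer polynomial with this property is, up to sign and a monomial, a product of cyclotomic polynomials evaluated at Laurent monomials. Since $D_T(0)=1$, it follows that over $\mathbb C$ the polynomial $D_T$ is a product of factors $1-\omega x^\alpha$ with $|\omega|=1$ and $0\ne\alpha\in\mathbb N^E$.

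By Lemma 6(i), all roots in any one variable are positive reals when the other variables lie in $(0,1)$. This forces $\alpha\in\{0,1\}^E$ and $\omega=1$. ∎

## 4. Proof of Theorem 2

**Lemma 8.** *Let $S_1\subsetneq\dots\subsetneq S_m\subseteq Q_A$. Suppose each $S_i$ is comparable with every fibre of $T$ on $A$, and that $T_Y=S_i$ for exactly $k_i$ values of $Y$. Then $\prod_iD_{S_i}^{k_i}$ divides $D_T$.*

*Proof.* Fix the weights outside $A$ in $(0,1)$. Put
$$I_i=\{Y:T_Y\supseteq S_i\},\qquad O_i=\{Y:T_Y\supsetneq S_i\}.$$
Let $N_i\subseteq H_{E\setminus A}$ be the orthogonal complement of $W_{O_i}$ in $W_{I_i}$. It has dimension $k_i$. Since $I_j\subseteq O_i$ for $j>i$, the $N_i$ are mutually orthogonal.

For $P\in Q_A$ put $U(P)=\{Y:(P,Y)\in T\}$. If $P\in S_i$, then $U(P)\supseteq I_i$, so $N_i\subseteq W_{U(P)}$. If $P\notin S_i$, then comparability gives $U(P)\subseteq O_i$, so $N_i\perp W_{U(P)}$. With $N=\bigoplus_i N_i$, it follows that
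$$W_T=\bigoplus_Pv_P\otimes W_{U(P)}=\bigoplus_i(W_{S_i}\otimes N_i)\ \oplus\ W',$$
where $W'=\bigoplus_Pv_P\otimes(W_{U(P)}\cap N^\perp)$. The $m+1$ summands on the right are mutually orthogonal.

Choose orthonormal bases of the spaces $N_i$ and $W_{U(P)}\cap N^\perp$. The resulting change of basis of $W_T$ does not depend on the weights in $A$. The new Gram matrix is block diagonal. It has $k_i$ blocks $V_{S_i}$ for each $i$, and one more block whose entries are polynomials in the weights in $A$.

So $\prod_iD_{S_i}^{k_i}$ divides each of these specializations of $D_T$. By interpolation in the fixed weights, it divides $D_T$ in $\mathbb R[u]$. The divisor is a unit in $\mathbb Z[[x]]$, so the quotient lies in $\mathbb Z[x]$. ∎

**Nested sets are binomial.** We use induction on $|E|$. Fibres of a nested set are nested, so all fibres on proper subsets of $E$ are binomial. Put $b_A=\sum_{Y\in Q_{E\setminus A}}\beta(T_Y)$. For each $e$, Theorem 1(b) gives
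$$D_{T^+}D_{T^-}=\prod_{\emptyset\ne A\subseteq E-e}(1-x_A)^{b_A}.$$
Fix such an $A$. The distinct fibres on $A$ with $\beta\ne0$ form a chain $(S_i)$ as in Lemma 8, and $(1-x_A)^{\beta(S_i)}$ divides $D_{S_i}$. So $(1-x_A)^{b_A}$ divides $D_T$. Condition (c) of Theorem 1 follows, and $T$ is binomial.

**Complements.** For $S\subseteq Q_A$ with $|A|=1$, we have $\beta(Q_A\setminus S)=\beta(S)+1-|S|$. Complementation exchanges $\cup$ and $\cap$, and the terms $1-|S|$ cancel in (2). By induction, $\beta(Q_A\setminus S)=\beta(S)$ for $|A|\ge2$. The nesting condition is automatic for $|A|=1$, and complementation preserves comparability. So complements of nested sets are nested.

**COMs.** The composition $X\circ Y$ of sign vectors agrees with $X$ where $X$ is nonzero, and with $Y$ elsewhere. A COM [BCK] is a set $\mathcal L\subseteq\{0,+,-\}^E$ satisfying two axioms.

- *Face symmetry.* If $X,Y\in\mathcal L$, then $X\circ(-Y)\in\mathcal L$.
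- *Elimination.* If $X,Y\in\mathcal L$ and $X_e=-Y_e\ne0$, then some $Z\in\mathcal L$ has $Z_e=0$ and agrees with $X\circ Y$ wherever $X$ and $Y$ do not have opposite nonzero signs.

Face symmetry implies closure under composition. Oriented matroids are the COMs that contain $0$. We do not assume simplicity, and we put $T=\mathcal L\cap Q_E$. If $T=\emptyset$, then $\beta(T)=0$ and $T$ is nested, so assume $T\ne\emptyset$.

For $s\in\{+,-,0\}$ let $\mathcal L^s=\{X:(X,s)\in\mathcal L\}$, where the last coordinate is $e$. These three systems and their union inherit both axioms. Their vectors of full support are $T^+$, $T^-$, $T^\cap$ and $T^\cup$, respectively. Indeed, the axioms show that for $P\in Q_{E-e}$ we have $(P,0)\in\mathcal L$ if and only if both $(P,+)$ and $(P,-)$ lie in $\mathcal L$.

*Claim: if $0\notin\mathcal L$, then $\beta(T)=0$.*

For $|E|=1$ this follows from elimination. For $|E|\geq 2$, note that $0\notin\mathcal L^0$. If $0$ lies in neither $\mathcal L^+$ nor $\mathcal L^-$, all four terms of (2) vanish by induction. If, say, $0\in\mathcal L^+$, then composition with $(0,+)$ gives $T^-\subseteq T^+$, and the terms of (2) cancel. This proves the claim.

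Now $T_Y$ is the set of full-support vectors of the COM $\{X:(X,Y)\in\mathcal L\}$. If $\beta(T_Y)\ne0$, the claim gives $(0,Y)\in\mathcal L$. By composition, $T_Y$ then contains every fibre on the same set. So $T$ is nested. ∎

**Recovering (1).** Suppose $\mathcal L$ is a loopless oriented matroid with $|E|\ge2$. If $e$ is a coloop, then $T^+=T^-$ and $\beta(T)=0$. Otherwise $0\notin\mathcal L^\pm$, and (2) becomes $\beta(T)=\beta(T^\cup)+\beta(T^\cap)$. This is Crapo's deletion–contraction recursion. Loops give $T=\emptyset$ and $\beta=0$, as they do for Crapo's invariant. So $\beta(T)=\beta(M)$, and (3) specializes to (1).

## 5. Proof of Theorem 3 and Corollary 4

Superscripts $\pm$ now refer to $e=g$. It suffices to prove the identities when the weights $u_f$, $f\ne g$, lie in $(0,1)$ and the numbers $x_{F-g}$, $F\in\mathcal Z$, are distinct.

For $F\in\mathcal Z$, let $T|F\subseteq Q_F$ be the tope set of the restriction $\mathcal L|F$. Let $T/F=\{Y\in Q_{E\setminus F}:(0,Y)\in\mathcal L\}$ be the tope set of the contraction. By composition,
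$$(T|F)^\pm\times(T/F)\ \subseteq\ T^\pm\ \subseteq\ (T|F)^\pm\times Q_{E\setminus F}.\tag{4}$$

**Step 1: counting.** Let $\Sigma_F\subseteq T^+$ consist of the topes with $F(P)=F$. Let $B_F\subseteq(T|F)^+$ consist of the bounded topes of $\mathcal L|F$.

Every element of $\Sigma_F$ has the form $(R,Y)$ with $Y\in T/F$. The covectors above $(0,Y)$ are exactly the $(Z,Y)$ with $Z\in\mathcal L|F$. So $(R,Y)$ lies in $\Sigma_F$ exactly when $R$ is bounded. That is,
$$\Sigma_F=B_F\times(T/F).$$
The number of bounded topes on one side of $g$ is the beta invariant [BLSWZ, Theorem 4.6.5], so $|B_F|=\beta(M|F)$. Summing over $F$ gives
$$\sum_{F\in\mathcal Z}\beta(M|F)\,t(M/F)=|T^+|=t(M)/2.\tag{5}$$

**Step 2: eigenspaces.** By (1) and Lemma 6(i),
$$\det(1-x_gL)=\prod_{F\in\mathcal Z}(1-x_g\,x_{F-g})^{\beta(M|F)\,t(M/F)}.$$
Since $L$ is self-adjoint, its eigenspace $K_F$ for the eigenvalue $x_{F-g}$ has dimension $|\Sigma_F|$. By (5), $W_{T^+}$ is the orthogonal sum of the $K_F$.

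Let $\Pi^F_\pm$ and $L^F$ be the corresponding operators for $\mathcal L|F$. For $a\in H_{F-g}$ and $w\in W_{T/F}$ we have
$$\Pi_\pm(a\otimes w)=(\Pi_\pm^Fa)\otimes w.$$
Indeed, the right side lies in $W_{T^\pm}$ by the first inclusion in (4). Its difference from $a\otimes w$ is orthogonal to $W_{T^\pm}$ by the second inclusion. Hence $L$ acts on $W_{(T|F)^+}\otimes W_{T/F}$ as $L^F\otimes1$.

The eigenvalues of $L^F$ are among the $x_{F'-g}$ with $F'\in\mathcal Z$ and $F'\subseteq F$. So for $P=(R,Y)\in\Sigma_F$,
$$v_P\in\bigoplus_{F'\subseteq F}K_{F'}.$$
The $K_F$-component of $v_P$ is $\pi_F(v_R)\otimes v_Y$, where $\pi_F$ is the orthogonal projection onto the eigenspace of $L^F$ for $x_{F-g}$.

Let $\gamma_F$ be the Gram determinant of $(\pi_F v_R)_{R\in B_F}$. It depends only on $\mathcal L|F$ and the weights. Put $\Sigma_{\mathcal I}=\bigcup_{F\in\mathcal I}\Sigma_F$, and expand the vectors $v_P$, $P\in\Sigma_{\mathcal I}$, in orthonormal bases of the $K_F$, $F\in\mathcal I$. The coefficient matrix is block triangular with square diagonal blocks. The Gram matrix of the block for $F$ is a Kronecker product. Therefore
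$$W_{\Sigma_{\mathcal I}}=\bigoplus_{F\in\mathcal I}K_F,\qquad D_{\Sigma_{\mathcal I}}=\prod_{F\in\mathcal I}\gamma_F^{\,t(M/F)}\,D(M/F)^{\beta(M|F)}.\tag{6}$$

**Step 3: $\gamma_F=\Gamma(M|F)$.** By induction on $|E|$, we may assume this for all $F\ne E$. In (6) with $\mathcal I=\mathcal Z$, the factor for $F=E$ is $\gamma_E$, while $\Delta_E=\Gamma(M)$. So it suffices to prove
$$D_{T^+}=\prod_{F\in\mathcal Z}\Delta_F.\tag{7}$$

Since $T^-=-T^+$, we have $D_{T^+}^2=D_T|_{x_g=0}$. By (1),
$$D_{T^+}=\prod_{g\notin A\ne\emptyset}(1-x_A)^{\beta(M|A)\,t(M/A)/2},$$
where $A$ runs over flats.

On the right side of (7), the denominators of the factors $\Gamma(M|F)^{t(M/F)}$ multiply to
$$\prod_{\substack{A,F\in\mathcal Z\\A\subsetneq F}}(1-x_{F\setminus A})^{\beta(M|A)\,\beta((M|F)/A)\,t(M/F)}.$$
By (1) applied to each $M/A$, this product equals $\prod_{A\in\mathcal Z}D(M/A)^{\beta(M|A)}$. So it cancels those factors of (7) exactly.

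Only the numerators remain. For a nonempty flat $A$ with $g\notin A$, they give $1-x_A$ the exponent
$$\beta(M|A)\sum_{F\in\mathcal Z,\ F\supseteq A}\beta((M|F)/A)\,t(M/F)=\beta(M|A)\,t(M/A)/2.$$
The equality is (5) for the loopless oriented matroid $\mathcal L/A$. This proves (7). Consequently
$$D_{\Sigma_{\mathcal I}}=\prod_{F\in\mathcal I}\Delta_F.\tag{8}$$

**Step 4: both sides of $g$.** Reorienting $g$ gives the same statements for $T^-$, with the same $\Delta_F$. Let $K_F^-$ be the corresponding eigenspaces of $\Pi_-\Pi_+$ on $W_{T^-}$.

If $k\in K_F$, then $\Pi_-\Pi_+(\Pi_-k)=x_{F-g}\,\Pi_-k$. So $\Pi_-K_F\subseteq K_F^-$.

By (6), the two halves of $T(\mathcal I,\mathcal J)$ span $\bigoplus_{F\in\mathcal I}K_F$ and $\bigoplus_{F\in\mathcal J}K_F^-$. The operator of Lemma 6(i) for $T(\mathcal I,\mathcal J)$ therefore acts on $K_F$, $F\in\mathcal I$, as $x_{F-g}$ if $F\in\mathcal J$, and as $0$ otherwise. Lemma 6(i) and (8) now give Theorem 3. ∎

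**Proof of Corollary 4.** We have $B=\Sigma_E$, and $\mathcal Z\setminus\{E\}$ is down-closed. By Jacobi's identity and (8),
$$\det\big((V^{-1})_{B,B}\big)=\frac{D_{T^+\setminus B}}{D_{T^+}}=\frac1{\Delta_E}=\frac1{\Gamma(M)}.\qquad∎$$

## 6. Examples and scope

**Theorem 3 goes beyond COMs.** Take two vertical lines $1,2$ and two horizontal lines $3,4$, with $g$ the line at infinity. For the eight unbounded chambers, Theorem 3 gives
$$D=(1-x_1x_2)(1-x_3x_4)\prod_{i=1}^4(1-x_i)^2.$$
The middle row is a fibre on $\{1,2\}$ with $\beta=1$, and it is strictly contained in the fibre given by the top row. By Section 4, this cannot happen in a COM.

**The excluded minors of COMs.** Let $E=\{1,\dots,n\}$ with $n\ge4$. Fix $P\in Q_E$, and let $P^i$ be $P$ with coordinate $i$ reversed. For $1\le m\le n$ put
$$Q_n^{-*}=Q_E\setminus\{-P,P^1\},\qquad Q_n^{--}(m)=Q_E\setminus\{-P,P,P^1,\dots,P^m\}.$$
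Knauer and Marc [KM, Theorem 1.1] proved that a partial cube is the tope graph of a COM if and only if it has none of these as a pc-minor. Here pc-minors are obtained by the operations $T^\pm$ and $T^\cup$. The determinants for $n=4,5$ were computed in [HKY].

**Proposition 9.** *For all $n\ge4$, the sets $Q_n^{-*}$ and $Q_n^{--}(1)$ are nested, and $Q_n^{--}(m)$ is not binomial for $m\ge2$. A partial cube with no pc-minor of the form $Q_n^{-*}$ or $Q_n^{--}(1)$ is binomial if and only if it is the tope graph of a COM.*

*Proof.* The sets $\{-P,P^1\}$ and $\{-P,P^1,P\}$ are the chamber sets of arrangements of points on a line, where repeated points and constant coordinates are allowed. These are tope sets of COMs, so their complements are nested.

The set $\{P,P^1,\dots,P^m\}$ has determinant $\prod_{i\le m}(1-x_i)$. Its span has the orthonormal basis consisting of $v_P$ and the vectors $(v_{P^i}-u_iv_P)/\sqrt{1-x_i}$. The squared distance of $v_{-P}$ from this span is therefore
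$$G=1-x_E-\sum_{i\le m}(1-x_i)x_{E-i}=1-\sum_{i\le m}x_{E-i}+(m-1)x_E.$$
By Lemma 6(iii),
$$D_{Q_n^{--}(m)}=G\,\prod_{i\le m}(1-x_i)\prod_{e\in E}(1-x_e)^{2^{n-1}-m-2}.$$
If $G$ were a product of binomials $1-x_A$, it would have $m$ factors of degree $n-1$. For $m\ge2$ this is impossible, since $\deg G=n$.

The last assertion follows from [KM], Theorem 2, and the closure under minors in Theorem 1. ∎

**What remains open.** Being nested is sufficient for being binomial, but not necessary. Let $T\subseteq Q_{\{1,2,3,4\}}$ have the fibres $Q_{\{1,2\}}$, $\{++,--\}$, $\{+-\}$ and $\emptyset$ at $Y=++,\ +-,\ -+,\ --$, respectively. This set is not nested, yet orthogonalizing in coordinates $3$ and $4$ gives
$$D_T=(1-x_1)^2(1-x_2)^2(1-x_3)(1-x_4)^2(1-x_1x_2).$$
By Theorem 1, binomial sets form a minor-closed class. We have not determined its excluded minors.

## References

- [AM] M. Aguiar, S. Mahajan, *Topics in Hyperplane Arrangements*, AMS, 2017.
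- [BCK] H.-J. Bandelt, V. Chepoi, K. Knauer, COMs: complexes of oriented matroids, *J. Combin. Theory Ser. A* 156 (2018), 195–237.
- [BLSWZ] A. Björner, M. Las Vergnas, B. Sturmfels, N. White, G. M. Ziegler, *Oriented Matroids*, 2nd ed., Cambridge University Press, 1999.
- [Bo] D. W. Boyd, Kronecker's theorem and Lehmer's problem for polynomials in several variables, *J. Number Theory* 13 (1981), 116–121.
- [DH] G. Denham, P. Hanlon, Some algebraic properties of the Schechtman–Varchenko bilinear forms, *MSRI Publ.* 38 (1999), 149–176.
- [EM1] J. N. Eberhardt, C. Mautner, An intersection matrix for affine hyperplane arrangements, *Algebraic Combinatorics* 9 (2026), 499–512.
- [EM2] J. N. Eberhardt, C. Mautner, Koszul duality and determinant formulas for affine hyperplane arrangements, arXiv:2611.13050.
- [HKK] W. Hochstättler, S. Keip, K. Knauer, The signed Varchenko determinant for complexes of oriented matroids, arXiv:2211.13986.
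- [HKY] W. Hochstättler, S. Keip, B. Yazici, Exploring the Varchenko determinant of partial cubes, arXiv:2505.14800.
- [HW] W. Hochstättler, V. Welker, The Varchenko determinant for oriented matroids, arXiv:1805.07183.
- [KM] K. Knauer, T. Marc, On tope graphs of complexes of oriented matroids, arXiv:1701.05525.
- [KRS] W. Kook, V. Reiner, D. Stanton, Combinatorial Laplacians of matroid complexes, *J. Amer. Math. Soc.* 13 (2000), 129–148.
- [La] T. Lam, Matroids and amplitudes, arXiv:2412.06705.
- [Ra] H. Randriamaro, The Varchenko determinant of an oriented matroid, arXiv:2003.01970.
- [Tu] D. Turturean, A proof of the Aaronson–Ambainis conjecture, arXiv:2611.09773.
- [Va] A. Varchenko, Bilinear form of real configuration of hyperplanes, *Adv. Math.* 97 (1993), 110–144.
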